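\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{pifont}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\mathsf d}
\newcommand{\meas}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Mink}{\mathcal M}
\newcommand{\Haus}{\mathcal H^1}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

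\title[A short proof of spectral gap rigidity]{A short proof of the rigidity of the sharp spectral gap in non-negatively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ketterer, Kitabeppu and Lakzian proved that a compact $\RCD(0,N)$ space has $\lambda_1=\pi^2/\diam^2$ exactly when it is a circle or a segment with constant density. We give a short proof of their theorem. After $1$D localization, the argument uses only the Brunn--Minkowski inequality and the fact that bisectors are null sets. It needs no Bochner inequality, maximum principle, splitting theorem or tangent cones, and no regularity of eigenfunctions. In particular, \emph{the rigidity holds in all compact essentially non-branching $\CD(0,N)$ spaces}.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A sharp eigenvalue estimate raises a geometric question: which spaces attain it? In some cases a single eigenvalue, together with a curvature bound, is enough to identify the space.

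Under non-negative Ricci curvature the basic estimate for the first positive eigenvalue is $\lambda_1\ge\pi^2/\diam^2$. Its extremal spaces are one-dimensional, whatever dimension was allowed at the outset. For compact $\RCD(0,N)$ spaces this is the main theorem of Ketterer, Kitabeppu and Lakzian~\cite{KKL}. The purpose of this note is to prove that theorem by comparing volumes.

\subsection*{A first look at the technical issues}
Throughout, $(X,\dist,\meas)$ is a compact metric measure space with more than one point, $\meas$ is finite with $\supp\meas=X$, and $1\le N<\infty$.

Localization shows rather quickly that a space attaining the bound contains a family of geodesics, of positive total measure, each of length $\diam X$ and each carrying a uniform measure. The difficulty is to show that there is no room transverse to these geodesics. The proof in~\cite{KKL} builds a product structure on the complement of a singular set and then shows that the cross section is trivial. We work at the \emph{ends} of the geodesics instead. The uniform measures place so much mass near the ends that the ends form a finite set, and one of them has linear volume growth. A single such point makes the whole space one-dimensional.

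\subsection*{Earlier work}
\subsubsection*{Spectral bounds}
The estimate is due to Payne and Weinberger~\cite{PW} for convex Euclidean domains. For manifolds it is due to Zhong and Yang~\cite{ZY}, who improved a bound of Li and Yau~\cite{LY}. Jiang and Zhang~\cite{JZ} proved it for $\RCD$ spaces. Cavalletti and Mondino~\cite{CM2} proved it for essentially non-branching $\CD$ spaces, using their extension~\cite{CM1} of Klartag's needle decomposition~\cite{Kl}.

\subsubsection*{Rigidity results}
The equality case was settled by Hang and Wang~\cite{HW} for closed manifolds, by Xia~\cite{Xia} for Finsler manifolds, and in~\cite{KKL} for $\RCD(0,N)$ spaces. The last of these is the closest work to ours, and contains the only proof in the $\RCD$ setting that we know of. It combines localization with gradient comparison, the improved Bochner inequality, a strong maximum principle, the second variation formula, a local version of Gigli's splitting argument~\cite{Gi}, and the structure theory of $\RCD$ spaces. We keep only the localization, and we use no statement from~\cite{KKL}.

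\subsubsection*{Ideas taken from the literature}
Our first step, that the needles of an extremal function have full length and constant density, is also the first step of~\cite[\S3.1]{KKL}. Han~\cite{Han} proved an analogue under the measure contraction property. Our proof of this step is a dual form of the one-dimensional argument in~\cite{PW}. The two sets of endpoints, and the distance between them, appear in~\cite[\S6]{KKL}. For the role of endpoints of long needles in positive curvature, see~\cite{CMS}.

Lemma~\ref{lem:cone} is the Bishop--Gromov argument, applied in a suitable star-shaped set. Proposition~\ref{prop:onedim} is closely related to the one-dimensionality criteria of Honda~\cite{Ho}, Kitabeppu and Lakzian~\cite{KL} and Schultz~\cite{Sch}. We prove it directly; excluding tripods by means of optimal maps is an idea from~\cite{Sch}. Our contribution is to use one volume estimate twice, first for the sets of endpoints and then for a single endpoint, in place of the analysis and the splitting in~\cite{KKL}.

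\subsection*{Main result}
For a Lipschitz function $u$ put $\lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/\dist(x,y)$, and set
\begin{equation}\label{eq:lambda}
\lambda_1:=\inf\left\{\int_X(\lip u)^2\di\meas \;:\; u\in\Lip(X),\ \int_Xu\di\meas=0,\ \int_Xu^2\di\meas=1\right\}.
\end{equation}
Twice the Cheeger energy is, by definition, the $L^2$-relaxation of $\int(\lip u)^2\di\meas$. The infimum is therefore unchanged if minimal weak upper gradients are used, and on an $\RCD$ space it is the first positive eigenvalue of $-\Delta$.

\begin{theorem}\label{thm:main}
Let $(X,\dist,\meas)$ be a compact $\RCD(0,N)$ space or, more generally, a compact essentially non-branching $\CD(0,N)$ space, with $\supp\meas=X$. Then $\lambda_1=\pi^2/(\diam X)^2$ if and only if $(X,\dist)$ is isometric to a segment or a circle and $\meas=c\,\Haus$ for some constant $c>0$.
\end{theorem}

The $\RCD$ case is~\cite[Theorem 1.1]{KKL}. Circles carry their length metric.

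\subsection*{Outline of the proof}
Normalize so that $\diam X=\pi$ and $\lambda_1=1$.
\begin{itemize}
\item[\ding{202}] Localization gives two compact sets $S_-$ and $S_+$, each point of one being at distance $\pi$ from each point of the other. Their $r$-neighbourhoods have measure at least a constant times $r$.
\item[\ding{203}] By Brunn--Minkowski, the geodesics from any one point of $S_-$ to $S_+$ fill a definite amount of measure. Different points fill essentially disjoint sets. So $S_-$ is finite, and some $p\in S_-$ has linear volume growth.
\item[\ding{204}] The same argument, with $\{p\}$ in place of $S_+$, bounds the number of points on every sphere about $p$. It follows that $X$ is a finite graph without branch points.
\item[\ding{205}] On the resulting segment or circle, the measure is uniform.
\end{itemize}

\subsubsection*{Terminology}
Geodesics are minimizing and have unit speed. We write $B_r(S)$ for the open $r$-neighbourhood of a set $S$. The \emph{upper Minkowski content} of a non-empty compact set $S$ is
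\[
\Mink(S):=\limsup_{r\downarrow0}\frac{\meas(B_r(S))}{r}\in[0,\infty].
\]
It is finitely subadditive, and closed neighbourhoods give the same value.

\subsection*{Consequences}
Since Theorem~\ref{thm:main} does not require a linear Laplacian, it covers $\RCD$ spaces and reversible Finsler manifolds by one argument. Almost rigidity follows from it by the compactness argument used in~\cite{KKL}.

\begin{corollary}[Almost rigidity]
Given $N$ and $\varepsilon>0$, there is $\delta>0$ with the following property. Every $\RCD(-\delta,N)$ space with $\diam X=1$, $\meas(X)=1$ and $\lambda_1\le\pi^2+\delta$ is $\varepsilon$-close, in the measured Gromov--Hausdorff sense, to the unit segment or to the circle of length $2$, with normalized length measure.
\end{corollary}

\begin{proof}
By compactness, stability and spectral convergence~\cite{GMS}, a sequence of counterexamples with $\delta\to0$ subconverges to an $\RCD(0,N)$ space of diameter $1$ with $\lambda_1\le\pi^2$. The sharp lower bound gives $\lambda_1=\pi^2$, and Theorem~\ref{thm:main} gives a contradiction.
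\end{proof}

\subsection*{Organization of the paper}
The four standard results that we use are stated in \S\ref{sec:prelim}. In \S\ref{sec:spectral} we study the equality case along needles. The volume estimate and the one-dimensionality criterion are proved in \S\ref{sec:volume}, which does not involve $\lambda_1$. The proof is completed in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{St} for the condition $\CD(0,N)$ and to~\cite{RS} for the essentially non-branching property. Every $\RCD(0,N)$ space has both properties~\cite{RS}. Since $\CD(0,N)$ implies $\CD(0,N')$ for $N'\ge N$, we may take $N>1$.

\emph{From now on $(X,\dist,\meas)$ is a compact essentially non-branching $\CD(0,N)$ space with $N>1$, full support and $\meas(X)=1$.} Such a space is geodesic. The hypotheses are invariant under rescaling of $\dist$ and $\meas$.

\subsection{The Brunn--Minkowski inequality}
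For $A_0,A_1\subset X$ and $t\in[0,1]$, let $Z_t(A_0,A_1)$ be the set of points lying a fraction $t$ of the way along some geodesic from a point of $A_0$ to a point of $A_1$. For compact sets of positive measure, \cite[Proposition 2.1]{St} gives
\begin{equation}\label{eq:BM}
\meas\big(Z_t(A_0,A_1)\big)^{1/N}\ge(1-t)\,\meas(A_0)^{1/N}+t\,\meas(A_1)^{1/N}.
\end{equation}
Let $A_0$ run through closed balls shrinking to a point $y$. The compact sets $Z_t(A_0,A_1)$ then decrease to $Z_t(\{y\},A_1)$. Hence, for every compact set $K$,
\begin{equation}\label{eq:MCP}
\meas\big(Z_t(\{y\},K)\big)\ge t^N\meas(K).
\end{equation}

\subsection{Optimal maps and bisectors}
If $\mu,\nu$ are probability measures on $X$ and $\mu\ll\meas$, then every optimal coupling of $\mu$ and $\nu$ for the cost $\dist^2$ is induced by a map. This is proved in~\cite{GRS} for $\RCD$ spaces and in~\cite[Theorem 1.1]{CM3} in our generality. We need only the following consequence.

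\begin{lemma}\label{lem:bisector}
If $y\ne y'$, the bisector $E=\{x:\dist(x,y)=\dist(x,y')\}$ is $\meas$-null.
\end{lemma}

\begin{proof}
Otherwise let $\mu=\meas|_E/\meas(E)$ and $\nu=\frac12(\delta_y+\delta_{y'})$. All couplings of $\mu$ and $\nu$ have the same cost, so $\mu\otimes\nu$ is optimal. But it is not induced by a map.
\end{proof}

\subsection{Rellich compactness}\label{sub:rellich}
If $u_n\in\Lip(X)$ and $\int_X\big(u_n^2+(\lip u_n)^2\big)\di\meas$ is bounded, then a subsequence of $(u_n)$ converges in $L^2(\meas)$. This is the Rellich theorem~\cite[\S8]{HK}, which applies because $X$ is doubling~\cite{St} and supports a local Poincar\'e inequality~\cite{Ra}.

\subsection{\texorpdfstring{$1$D}{1D} localization}
The following is~\cite[Theorem 5.1]{CM1}; see also~\cite[\S2.4]{CMS}. The function $f$ is the Kantorovich potential whose transport rays define the decomposition there.

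\begin{theorem}[Cavalletti--Mondino]\label{thm:loc}
Let $u\ne0$ be an integrable Borel function with $\int_Xu\di\meas=0$. There are a $1$-Lipschitz function $f:X\to\R$, a measurable set $T$ outside which $u=0$ a.e., a partition $\{X_q\}_{q\in Q}$ of $T$, and a disintegration
\[
\meas|_T=\int_Q\meas_q\di\qq(q)
\]
into probability measures, such that for $\qq$-a.e.\ $q$:
\begin{enumerate}
\item up to its endpoints, the \emph{needle} $X_q$ is the image of a geodesic $\gamma_q:[0,L_q]\to X$, where $L_q>0$ and $f(\gamma_q(t))=f(\gamma_q(0))+t$;
\item $\meas_q=(\gamma_q)_*(h_q\di t)$, where $h_q^{1/(N-1)}$ is positive and concave on $(0,L_q)$;
\item $\int u\di\meas_q=0$.
\end{enumerate}
\end{theorem}

\section{Spectral analysis along needles}\label{sec:spectral}

The aim of this section is the following statement. It is all that we take from the equality $\lambda_1=\pi^2/\diam^2$.

\begin{proposition}\label{prop:needles}
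Suppose $\diam X=\pi$ and $\lambda_1=1$. Then there is a decomposition as in Theorem~\ref{thm:loc}, and a set $Q_0\subset Q$ with $\qq(Q_0)>0$, such that $L_q=\pi$ and $h_q\equiv1/\pi$ for all $q\in Q_0$.
\end{proposition}

\subsection{The one-dimensional inequality}
We state the Payne--Weinberger inequality and its equality case for sequences. This avoids any discussion of the regularity of minimizers.

\begin{lemma}\label{lem:1D}
Let $0<L\le\pi$, and let $h>0$ on $(0,L)$ with $h^{1/(N-1)}$ concave. Let $v_n$ be Lipschitz functions converging in $L^2(h\di t)$ to $v\ne0$, with $\int_0^Lvh\di t=0$. Then
\[
A:=\int_0^Lv^2h\di t\;\le\;E:=\liminf_{n\to\infty}\int_0^L(v_n')^2h\di t .
\]
If $A=E$, then $L=\pi$ and $h$ is constant.
\end{lemma}

\begin{proof}
We may assume $E<\infty$. Below, $\|\cdot\|$ is the unweighted $L^2(0,L)$ norm. Put
\[
w(t):=\int_0^tvh,\qquad z:=\frac{w}{\sqrt h},\qquad \psi:=(\log h)',
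\]
taking right derivatives in the definition of $\psi$. Then $w(0)=w(L)=0$, the function $z$ is locally absolutely continuous, and $\psi$ is non-increasing because $\log h$ is concave.

We first check the behaviour at the endpoints. For $0<s\le t\le L/2$, positivity and concavity of $h^{1/(N-1)}$ give $h(s)\le2^{N-1}h(t)$ and $|\psi(t)|\le(N-1)/t$. By Cauchy--Schwarz,
\[
z(t)^2\le2^{N-1}\,t\int_0^tv^2h=o(t)\qquad\text{as }t\downarrow0 .
\]
So $z$ and $\psi z^2$ tend to $0$ at $0$. Since $w(t)=-\int_t^Lvh$, the same holds at $L$.

Differentiating $w=z\sqrt h$ gives $v\sqrt h=z'+\frac12\psi z$, and so
\[
v^2h=(z')^2+\tfrac14\psi^2z^2+\tfrac12\psi\,(z^2)'\qquad\text{a.e.}
\]
For $0<a<b<L$ we have $\int_a^b\psi\,(z^2)'=[\psi z^2]_a^b-\int_{(a,b]}z^2\di\psi\ge[\psi z^2]_a^b$. Letting $a\to0$ and $b\to L$ yields $\|z'\|^2+\frac14\|\psi z\|^2\le A$. Thus $z\in H^1_0(0,L)$, and Wirtinger's inequality gives
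\begin{equation}\label{eq:chain}
\|z\|^2\le\frac{L^2}{\pi^2}\,\|z'\|^2\le\|z'\|^2+\tfrac14\|\psi z\|^2\le A .
\end{equation}
On the other hand, integration by parts and Cauchy--Schwarz give
\[
A=\lim_{n\to\infty}\int_0^Lv_nw'=-\lim_{n\to\infty}\int_0^Lv_n'\sqrt h\;z\le\sqrt E\,\|z\| .
\]
Together with \eqref{eq:chain}, this proves $A\le E$. If $A=E$, then $\|z\|^2\ge A>0$ and \eqref{eq:chain} is a chain of equalities. Hence $L=\pi$, the function $z$ is a non-zero multiple of $\sin t$, and $\psi z=0$ a.e. So $\psi=0$ a.e.\ and $h$ is constant.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:needles}}
Let $(u_n)$ be a minimizing sequence in \eqref{eq:lambda}. By \S\ref{sub:rellich} we may assume that $\sum_n\|u_n-u\|_{L^2(\meas)}^2<\infty$ for some Borel function $u$. Then $\int u\di\meas=0$ and $\int u^2\di\meas=1$. Apply Theorem~\ref{thm:loc} to $u$. Disintegrating the convergent series shows that $u_n\to u$ in $L^2(\meas_q)$ for $\qq$-a.e.\ $q$. Set
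\[
A_q:=\int u^2\di\meas_q,\qquad E_q:=\liminf_{n\to\infty}\int(\lip u_n)^2\di\meas_q,\qquad Q_0:=\{q:A_q>0\}.
\]
Since $u$ vanishes a.e.\ outside $T$, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\int_QE_q\di\qq\le\lambda_1=1=\int_QA_q\di\qq .
\end{equation}
In particular $\qq(Q_0)>0$. We have $L_q\le\diam X=\pi$ and $|(u_n\circ\gamma_q)'|\le(\lip u_n)\circ\gamma_q$ a.e. So Lemma~\ref{lem:1D}, applied to $v_n=u_n\circ\gamma_q$, gives $A_q\le E_q$ for a.e.\ $q\in Q_0$. Outside $Q_0$ this inequality is trivial. By \eqref{eq:fatou}, $A_q=E_q$ for a.e.\ $q$, and the equality case of the lemma applies for a.e.\ $q\in Q_0$. Discarding a null set from $Q_0$ finishes the proof. \qed

\section{The volume estimate that provides one-dimensionality}\label{sec:volume}

\subsection{Cones over sets of positive Minkowski content}
For a point $y$ and a compact set $S$, let $C(y,S)$ be the union of all geodesics from $y$ to points of $S$.

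\begin{lemma}[Cone estimate]\label{lem:cone}
Let $S\subset X$ be non-empty and compact, let $R>0$, and put
\[
P:=\{y\in X:\ \dist(y,s)=R\ \text{ for all }s\in S\}.
\]
\begin{enumerate}
\item If $y\in P$, then $\meas\big(C(y,S)\big)\ge\dfrac{R}{3N}\,\Mink(S)$.
\item If $y,y'\in P$ are distinct, then $C(y,S)\cap C(y',S)$ is $\meas$-null.
\end{enumerate}
In particular, $P$ is finite whenever $\Mink(S)>0$.
\end{lemma}

\begin{proof}
(1) Consider the excess
\[
e(x):=\dist(y,x)+\dist(x,S)-R\ge0 .
\]
Its zero set is $C(y,S)$. It is non-decreasing along every geodesic issuing from $y$, because $\dist(\cdot,S)$ is $1$-Lipschitz. For $0<r<R$ put
\[
K_r:=\{e\le2r\},\qquad t:=\frac{R-r}{R+2r}.
\]
On the compact set $K_r$ we have $\dist(y,\cdot)\le R+2r$. This and the monotonicity of $e$ give
\[
Z_t(\{y\},K_r)\subset K_r\cap\{\dist(y,\cdot)\le R-r\}.
\]
On $B_r(S)$ we have $|\dist(y,\cdot)-R|<r$, so
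\[
B_r(S)\subset K_r\cap\{\dist(y,\cdot)>R-r\}.
\]
These two subsets of $K_r$ are disjoint. By \eqref{eq:MCP},
\[
\meas(B_r(S))\le(1-t^N)\,\meas(K_r)\le N(1-t)\,\meas(K_r)\le\frac{3Nr}{R}\,\meas(K_r).
\]
Divide by $r$ and let $r\downarrow0$. Since $K_r$ decreases to $C(y,S)$, we obtain (1).

(2) A point $x$ of the intersection satisfies $\dist(x,y)=R-\dist(x,S)=\dist(x,y')$, so Lemma~\ref{lem:bisector} applies.

The last assertion follows from (1), (2) and $\meas(X)=1$.
\end{proof}

Taking $S=\{x\}$ and any $y\ne x$ in (1), we see that $\Mink(\{x\})<\infty$ for every $x$. In particular $\meas$ has no atoms.

\subsection{Points of linear volume growth}

\begin{proposition}\label{prop:onedim}
If $\Mink(\{p\})>0$ for some $p\in X$, then $(X,\dist)$ is isometric to a segment or a circle.
\end{proposition}

\begin{proof}
Write $I(y):=C(y,\{p\})$ and $\Sigma_r:=\{y:\dist(p,y)=r\}$, and let $\kappa:=\Mink(\{p\})/(3N)\in(0,\infty)$. Lemma~\ref{lem:cone}(1) gives
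\begin{equation}\label{eq:heavy}
\meas(I(y))\ge\kappa\,\dist(p,y)\qquad\text{for all }y\in X .
\end{equation}
Concatenating geodesics shows that $x\in I(y)$ implies $I(x)\subset I(y)$.

\smallskip
\emph{Step 1. If $y,y'\in\Sigma_r$ are distinct, then $I(y)\cap I(y')=\{p\}$.}
The intersection is null by Lemma~\ref{lem:cone}(2). If it contained a point $x\ne p$, it would contain $I(x)$, which has positive measure by \eqref{eq:heavy}.

\smallskip
\emph{Step 2. Every sphere $\Sigma_r$ has at most $3N$ points.}
Let $y_1,\dots,y_k\in\Sigma_r$ be distinct. For $0<s\le r$ choose $x_i\in I(y_i)\cap\Sigma_s$. The sets $I(x_i)$ lie in the closed ball of radius $s$ about $p$, and by Step~1 they meet only at $p$. So this ball has measure at least $k\kappa s$. Letting $s\downarrow0$ gives $k\kappa\le\Mink(\{p\})=3N\kappa$.

\smallskip
\emph{Step 3. $X$ is a finite metric graph.}
Choose $r_0>0$ for which $\Sigma_{r_0}=\{y_1,\dots,y_k\}$ has the largest possible number of points. By compactness there is a longest geodesic $\sigma_i:[0,\ell_i]\to X$ that starts at $p$ and passes through $y_i$. We claim that $\sigma_1,\dots,\sigma_k$ cover $X$. Let $y\in\Sigma_r$ with $r>0$.
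\begin{itemize}
\item If $r\le r_0$, the points $\sigma_1(r),\dots,\sigma_k(r)$ are distinct by Step~1. By the maximality of $k$, one of them is $y$.
\item If $r>r_0$, a geodesic from $p$ to $y$ passes through some $y_i$. Then $r\le\ell_i$ and $y_i\in I(y)\cap I(\sigma_i(r))$, so $y=\sigma_i(r)$ by Step~1.
\end{itemize}
Two of these geodesics can meet only at equal parameters, since the parameter is the distance from $p$. They do not meet at parameters in $(0,r_0]$. If they meet later, then by Step~1 they agree from that time on, as long as both are defined. So, apart from $p$, their intersection is empty or a single closed subarc, possibly a point. Therefore $X$ is a finite connected graph whose edges are subarcs of the $\sigma_i$. Since $\dist$ is geodesic, it is the path metric of this graph.

\smallskip
\emph{Step 4. No vertex has degree three or more.}
Suppose three edges issue from a vertex. Take points $y,y'$ on two of them, at the same small distance from the vertex. The bisector of $y$ and $y'$ contains a short open arc of the third edge. This arc is open in $X$, so it has positive measure, contradicting Lemma~\ref{lem:bisector}.

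\smallskip
A finite connected metric graph with all degrees at most two is a segment or a circle.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

On a segment of length $D$ or a circle of length $2D$, with measure $c\,\Haus$, Fourier series give $\lambda_1=\pi^2/D^2$. For the converse, rescale so that $\diam X=\pi$ and $\lambda_1=1$. Take the decomposition and the set $Q_0$ from Proposition~\ref{prop:needles}.

\subsection{The endpoints of the needles}
Add a constant to $f$ so that $\min f=0$. Since $f$ is $1$-Lipschitz and $\diam X=\pi$, we have $0\le f\le\pi$. Define the compact sets
\[
S_-:=\{f=0\},\qquad S_+:=\{f=\pi\}.
\]
For $q\in Q_0$, the function $f$ increases by $\pi$ along $\gamma_q$. Hence $\gamma_q$ starts in $S_-$ and ends in $S_+$. As $h_q\equiv1/\pi$, we get
\[
\meas(B_r(S_\pm))\ge\int_{Q_0}\meas_q(B_r(S_\pm))\di\qq(q)\ge\frac{\qq(Q_0)}{\pi}\,r\qquad\text{for }0<r<\pi .
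\]
Thus $\Mink(S_-)>0$ and $\Mink(S_+)>0$. Moreover, for \emph{all} $y\in S_-$ and $s\in S_+$,
\[
\pi=f(s)-f(y)\le\dist(y,s)\le\diam X=\pi .
\]
Lemma~\ref{lem:cone}, with $S=S_+$ and $R=\pi$, now shows that $S_-$ is finite. Since $\Mink(S_-)>0$ and $\Mink$ is finitely subadditive, some $p\in S_-$ has $\Mink(\{p\})>0$. By Proposition~\ref{prop:onedim}, $X$ is a segment of length $\pi$ or a circle of length $2\pi$.

\subsection{Identification of the measure}
\subsubsection*{Case I: $X$ is a segment}
Fix $q_0\in Q_0$. The needle $X_{q_0}$ has length $\pi$, so it contains all of $X$ except possibly the two endpoints. There is no room for another needle of positive length, so $\meas|_T$ is a multiple of the uniform measure $\meas_{q_0}$. Since $\meas$ has no atoms, $\meas=\meas|_T=c\,\Haus$.

\subsubsection*{Case II: $X$ is a circle}
Write $X=\R/2\pi\mathbb Z$ and fix $0<r<\pi/4$. For $a\in\R$ let $J_a\subset X$ be the closed arc of radius $r$ centred at $a$. If $|a-b|<\pi/2$, then $J_a$ and $J_b$ lie in a common arc of length less than $\pi$, and so $Z_t(J_a,J_b)=J_{(1-t)a+tb}$. By \eqref{eq:BM}, the function $a\mapsto\meas(J_a)^{1/N}$ is locally concave on $\R$, hence concave. It is also periodic, hence constant. So the measure of a short arc depends only on its length, and $\meas=c\,\Haus$.

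\smallskip
This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The essentially non-branching hypothesis cannot be dropped. The square $[0,\pi]^2$, with the $\ell^\infty$ distance and Lebesgue measure, is a $\CD(0,2)$ space of diameter $\pi$; see the concluding chapter of~\cite{Vi}. On it $\lip u=|\partial_1u|+|\partial_2u|$ a.e. Comparison with the Euclidean square gives $\lambda_1\ge1$, and $u=\cos x_1$ gives $\lambda_1=1$. In this space some bisectors have interior points, so Lemma~\ref{lem:bisector} fails.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CM1} F.~Cavalletti and A.~Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. \textbf{208} (2017), 803--849.

\bibitem{CM2} F.~Cavalletti and A.~Mondino, \emph{Sharp geometric and functional inequalities in metric measure spaces with lower Ricci curvature bounds}, Geom. Topol. \textbf{21} (2017), 603--645.

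\bibitem{CM3} F.~Cavalletti and A.~Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. \textbf{19} (2017), 1750007.

\bibitem{CMS} F.~Cavalletti, A.~Mondino and D.~Semola, \emph{Quantitative Obata's theorem}, Anal. PDE \textbf{16} (2023), 1389--1431.

\bibitem{Gi} N.~Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{GMS} N.~Gigli, A.~Mondino and G.~Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. \textbf{111} (2015), 1071--1129.

\bibitem{GRS} N.~Gigli, T.~Rajala and K.-T.~Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. \textbf{26} (2016), 2914--2929.

\bibitem{HK} P.~Haj{\l}asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

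\bibitem{Han} B.-X.~Han, \emph{Sharp $p$-Poincar\'e inequalities under measure contraction property}, arXiv:1905.11980.

\bibitem{HW} F.~Hang and X.~Wang, \emph{A remark on Zhong--Yang's eigenvalue estimate}, Int. Math. Res. Not. (2007), Art. ID rnm064.

\bibitem{Ho} S.~Honda, \emph{On low-dimensional Ricci limit spaces}, Nagoya Math. J. \textbf{209} (2013), 1--22.

\bibitem{JZ} Y.~Jiang and H.-C.~Zhang, \emph{Sharp spectral gaps on metric measure spaces}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~14.

\bibitem{KKL} C.~Ketterer, Y.~Kitabeppu and S.~Lakzian, \emph{The rigidity of sharp spectral gap in non-negatively curved spaces}, Nonlinear Anal. \textbf{228} (2023), 113202.

\bibitem{KL} Y.~Kitabeppu and S.~Lakzian, \emph{Characterization of low dimensional $RCD^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces \textbf{4} (2016), 187--215.

\bibitem{Kl} B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1180.

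\bibitem{LY} P.~Li and S.-T.~Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36}, Amer. Math. Soc., 1980, 205--239.

\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem{Ra} T.~Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 477--494.

\bibitem{RS} T.~Rajala and K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 831--846.

\bibitem{Sch} T.~Schultz, \emph{On one-dimensionality of metric measure spaces}, Proc. Amer. Math. Soc. \textbf{149} (2021), 383--396.

\bibitem{St} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

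\bibitem{Vi} C.~Villani, \emph{Optimal transport: old and new}, Grundlehren Math. Wiss. \textbf{338}, Springer, 2009.

\bibitem{Xia} Q.~Xia, \emph{A sharp lower bound for the first eigenvalue on Finsler manifolds with nonnegative weighted Ricci curvature}, Nonlinear Anal. \textbf{117} (2015), 189--199.

\bibitem{ZY} J.~Q.~Zhong and H.~C.~Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A \textbf{27} (1984), 1265--1273.

\end{thebibliography}
\end{document}
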